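# Breakdown of diffusive geodesic wandering in networks of chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of planar networks of hindered-rotation chains have suggested a new universality class of Euclidean first-passage percolation, with wandering exponent $\xi=1/2$ and travel-time exponent $\chi=0$. We prove that these are not the asymptotic exponents for any torsion $\theta>0$. When the chains are as long as the distance $r$ between the endpoints, $\chi\ge1/2$, $\xi\ge2/3$ and $2\chi+\xi\ge2$. At least one of the Poissonian upper bounds $\chi\le1/2$, $\xi\le3/4$ is therefore violated. For stiff chains we locate the end of the diffusive regime. Up to logarithms, it holds for $r\lesssim1/\theta$. Beyond that distance the excess length is of order $\theta r$ and fluctuates by at least $(\theta r)^{1/6}$. The crossover thus occurs at the square root of the persistence length.

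## I. Introduction

Paper, nanowire films and polymer gels are networks made of filaments. A shortest path in such a network can follow one filament for a long way, so the disorder it sees is correlated along curves. It is natural to ask whether these correlations change the scaling laws of shortest paths.

Marquis [1] studied this question in networks of chains whose direction changes at each bond by a Gaussian angle of standard deviation $\theta$. The chains were as long as the system. For $0\le\theta\le0.74$, simulated geodesics between points at distance $r$ wandered by $r^{1/2}$, and the variance of their length did not grow. Reference [1] interprets this as a new universality class. It asks whether the class ends at a critical torsion, and suggests that the crossover is governed by the persistence length $\ell_P\sim\theta^{-2}$.

In this work we address both questions rigorously. At every fixed $\theta>0$ the variance of the travel time grows at least linearly and the geodesics are superdiffusive, so the critical torsion is zero. For small $\theta$ a diffusive regime does exist, but it ends at $r\approx\sqrt{\ell_P}$, while each chain is still almost straight.

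The mechanism is the same in both cases. A geodesic has many kinks, and an extra chain can cut across them. Since the chains are long, few of them are relevant to a given geodesic, and the Poisson fluctuations of their number have a large effect.

Section II defines the model. Section III reviews earlier work (Sec. III A), states the results (Secs. III B and III C) and proves them (Secs. III D–F). The geometric estimates are proved in the appendices.

## II. Chain-network model

### A. Chain construction

A chain has $L$ bonds of unit length. Bond $k$, for $0\le k<L$, starts at $x_k$ and has angle $\phi_k$, where
$$x_{k+1}=x_k+e(\phi_k),\qquad \phi_{k+1}=\phi_k+\eta_k .$$
Here $e(\phi)=(\cos\phi,\sin\phi)$, and the $\eta_k$ are independent $N(0,\theta^2)$. The *state* of bond $k$ is $b_k=(x_k,\phi_k \bmod 2\pi)$. We write $\mathbf P_b$ and $\mathbf E_b$ for a chain started from $b$. States are measured by $db=dx\,d\phi/2\pi$.

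### B. Network generation

The chains form a Poisson process with intensity $\mathsf m=(\rho/L)\int\mathbf P_b\,db$, so $\rho>0$ is the length of chain per unit area. As in [1], two more chains are seeded at $(0,0)$ and $(r,0)$ with uniform initial angles, and $L$ is of the order of the system size. We assume that $L/r$ stays between two positive constants. Reference [1] uses a box with walls, whereas we work in the whole plane.

The travel time $T\in[r,\infty]$ is the length of a shortest path from $(0,0)$ to $(r,0)$ in the union of the chains. The transverse deviation $D$ is the largest distance of this geodesic from the horizontal axis. If there are several geodesics, any one may be chosen.

Throughout, $r$ is large and $\lambda=\log r$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability smaller than every negative power of $r$. The positive constants $c,C$ depend only on the fixed parameters. We consider two regimes, each with its own notion of a *tame* chain.

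| Regime | Torsion | A chain is tame if |
|---|---|---|
| Fixed torsion | $\theta>0$ fixed | its diameter is at most $\lambda\sqrt r$, and no unit disc meets more than $\lambda^3$ of its bonds |
| Stiff chains | $0\le\theta\le r^{-1/2-\epsilon}$, with $\epsilon>0$ fixed | $\lvert\phi_j-\phi_k\rvert\le\lambda\theta\sqrt{\lvert j-k\rvert}$ for all $j,k$ |

A chain fails to be tame with probability at most $e^{-c\lambda^2}$. This is a Gaussian tail bound for stiff chains, and is proved in Appendix A1 for fixed torsion. Hence w.o.p. all chains within distance $4r$ of the origin are tame. A tame stiff chain turns by $o(1)$ over its whole length.

### C. Counting bonds

For a function $v$ on states with $0\le v\le1$, put $|v|=\int v\,db$ and $Y_v=\sum_kv(b_k)$. We identify a set $B$ of states with its indicator. Given the increments $\eta$, the map $b_0\mapsto b_k$ preserves $db$. So for any event $\mathcal E$ that depends only on the increments, such as tameness,
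$$\int_{\mathcal E}v(b_k)\,d\mathsf m=\frac\rho L\,\mathbf P(\mathcal E)\,|v|. \tag{1}$$

**Lemma 1.** *Let $g\ge\sup_b\mathbf E_bY_v$, and let $N_v$ be the sum of $Y_v$ over all chains of the network. Then*
$$\int Y_v^2\,d\mathsf m\le2g\rho|v|,\qquad \mathbf P_b(Y_v\ge u)\le2e^{-u/2g},\qquad P(N_v\ge u)\le4e^{\rho|v|/g-u/2g}.$$

*Proof.* This is Kac's moment argument. Ordering the indices in $Y_v^j$ and using the Markov property gives $\mathbf E_bY_v^j\le j!\,g^j$ and $\int Y_v^j\,d\mathsf m\le j!\,g^{j-1}\rho|v|$. Hence $\mathbf E_be^{Y_v/2g}\le2$ and $\int(e^{Y_v/2g}-1)\,d\mathsf m\le\rho|v|/g$. Apply Markov's inequality, using the exponential formula for the Poisson chains and a factor $2$ for each added chain. ∎

## III. Geodesics

### A. First-passage percolation

The exponents of first-passage percolation [2] are defined by $V(T)\sim r^{2\chi}$ and $E[D]\sim r^\xi$, where $V$ is the variance. In the plane the expected values are $\chi=1/3$ and $\xi=2/3$. For Euclidean first-passage percolation on Poisson points, Howard and Newman [3] proved $\chi\le1/2$ and $\xi\le3/4$, and Howard [4] proved $\chi\ge1/8$. For isotropic media with bounded local speeds and short-range dependence, $\chi<1/2$ is now known [5,6].

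Infinite straight chains form a Poisson line process. There the mean excess $T-r$ is of order $\log r$ [7,8], and explicit near-geodesics wander by $\sqrt r$ [8]. This accounts for the exponents of [1] at $\theta=0$, and we claim nothing new for that case. We know of no earlier theorem on these geodesics for $\theta>0$.

Several of our tools are classical. Bounding fluctuations from below by perturbing the medium in a tube goes back to Wehr and Aizenman [9], who obtained $2\chi+\xi\ge1$ for independent disorder; see also [10]. The weight $1/|x|$ used for Theorem 1(a) is that of Newman and Piza [11]. The comparison of parallel tubes used for Theorem 1(b) follows an idea of Licea, Newman and Piza [12].

### B. Results: exponents

**Theorem 1.** *Fix $\theta>0$ and $\rho>0$. For all large $r$, all $t$, and all $\Delta,w\ge\sqrt r$:*

*(a)* $P\big(|T-t|\le r^{1/2}\lambda^{-43}\big)\le C\lambda^{-1/2}$;

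*(b)* $P\big(T<\infty,\ D\le r^{2/3}\lambda^{-32}\big)\le C\lambda^{-2}$;

*(c)* $P\big(|T-t|\le\Delta,\ D\le w\big)\le\lambda^{44}\,\Delta\sqrt w/r$.

The exponents make sense in the connected phase, where $P(T<\infty)$ stays bounded below. Appendix A3 shows that this phase contains all large $\rho$. In it, conditionally on $T<\infty$, the inequalities of Chebyshev and Markov turn Theorem 1 into
$$V(T)\ge r^{1-o(1)},\qquad E[D]\ge r^{2/3-o(1)},\qquad V(T)\,E[D]\ge r^{2-o(1)}.$$
Whenever the exponents exist, therefore,
$$\chi\ge\tfrac12,\qquad\xi\ge\tfrac23,\qquad2\chi+\xi\ge2 .$$

This excludes both $(\chi,\xi)=(0,1/2)$ and $(1/3,2/3)$. The Poissonian upper bounds would give $2\chi+\xi\le7/4$, so at least one of them fails. Chain networks do leave the Poissonian range, but on the side opposite to the one suggested in [1].

### C. Results: crossover

For stiff chains put
$$n=1+\theta r,\qquad \ell=r/n .$$
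Then $\ell$ is of order $\min(r,1/\theta)$, and $\theta\ell\le1$.

**Theorem 2.** *Fix $\rho,\epsilon>0$, and let $0\le\theta\le r^{-1/2-\epsilon}$.*

*(a) W.o.p., $T-r\le2\lambda^7n$ and $D\le\lambda^4\sqrt{nr}$. With probability $1-O(1/\lambda)$, also $D\ge\lambda^{-5}\sqrt{r/n}$.*

*(b) Suppose $\theta r\ge1$. Then w.o.p. $T-r\ge\lambda^{-17}n$. For all $t$, all $\Delta\ge1$ and all $w\ge\sqrt r$,*
$$P\big(|T-t|\le\Delta,\ D\le w\big)\le\lambda^{45}\,\Delta\,n^{-1/3}\,(w/\sqrt r)^{1/3}. \tag{2}$$
*In particular, $P(|T-t|\le\Delta)\le\lambda^{47}\Delta\,n^{-1/6}$.*

Take $\theta=r^{-\beta}$. If $\beta\ge1$, the typical values of $T$ and $D$ have exactly the exponents $\chi=0$ and $\xi=1/2$. If $1/2<\beta<1$, the excess length is $r^{1-\beta+o(1)}$ and it fluctuates by at least $r^{(1-\beta)/6-o(1)}$, although $r\ll\ell_P$.

The scale $1/\theta$ has a simple heuristic explanation. A chain keeps its direction within an angle $\alpha$ over a length $\alpha^2/\theta^2$. It crosses an equally well aligned chain once per length $1/\alpha^2$. The two lengths agree when $\alpha^2=\theta$.

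### D. Shortcuts

The first lemma turns gains from added chains into fluctuations.

**Lemma 2.** *Let $F\in[0,\infty]$ be a function of the network that cannot increase when a chain is added. Let $G(\sigma)$ be its decrease when the chain $\sigma$ is added. Let $f\ge0$ be a bounded deterministic function of $\sigma$ whose support has finite measure, and let $\|f\|$ be its norm in $L^2(\mathsf m)$. For all $t$ and all $\Delta,M>0$,*
$$P\Big(|F-t|\le\Delta,\ \int f\min(G,\Delta)\,d\mathsf m\ge M\Big)\le\frac{3\Delta\|f\|}{2M}.$$

*Proof.* Let $\bar F$ be $F$ truncated to $[t-2\Delta,t+\Delta]$, and let $\bar G\ge0$ be its decrease. When $|F-t|\le\Delta$ we have $\bar G\ge\min(G,\Delta)$. Let $S$ be the sum of $f$ over the Poisson chains. The Mecke formula [13] gives
$$E\int f\bar G\,d\mathsf m=-\operatorname{Cov}(\bar F,S).$$
The standard deviation of $\bar F$ is at most $3\Delta/2$, and that of $S$ is $\|f\|$. Conclude by Markov's inequality. ∎

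The second lemma supplies the gains. A path from $p$ to $q$ of diameter at most $s$ is an *$(s,h)$-kink* if it contains a point $z$, its *apex*, at distance at least $h$ from the chord $[p,q]$. Let $\nu$ be the unit vector pointing to $z$ from the nearest point of the chord. The *cutting lines* of the kink are
$$\{u:\langle z-u,\nu'\rangle=a\},\qquad h/4\le a\le h/2,$$
where $\nu'$ is a unit vector within angle $h/(4s)$ of $\nu$. They form a set of lines of measure at least $ch^2/s$.

**Lemma 3.** *Suppose that a curve is a graph over a cutting line, up to distance $s$ on both sides of the foot of $z$, with height at most $h/8$ and slope at most $h/(16s)$. Then a piece of the curve shortens the kink by at least $h^2/(40s)$.*

*Proof.* Both $\langle z-p,\nu'\rangle$ and $\langle z-q,\nu'\rangle$ are at least $3h/4$. So the line separates $z$ from $p$ and $q$, with a margin $h/4$ on each side. The kink therefore meets the curve before and after $z$, at points whose distance along the line is some $d\le s$. Between them the kink has length at least $\sqrt{d^2+h^2/16}\ge d+h^2/(33s)$. The curve has length at most $d+h^2/(512s)$. ∎

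### E. Fixed torsion: proof of Theorem 1

The following lemma is proved in Appendix A2.

**Lemma 4.** *W.o.p., every simple network path of length $\lambda^6$ within distance $3r$ of the origin contains a $(1/4,\lambda^{-8})$-kink.*

We work on this event. By Lemma 3, each such path $\gamma$ has a set $B(\gamma)$ of states, with $|B(\gamma)|=\lambda^{-17}$, whose bonds each shorten $\gamma$ by at least $\lambda^{-16}/10$. These bonds all meet one unit disc, so a tame chain has at most $\lambda^3$ of them.

Now let $\gamma_1,\dots,\gamma_N$ be non-overlapping pieces of length $\lambda^6$ of one path, and put $Y=\sum_iY_{B(\gamma_i)}$. Shortcuts on different pieces add up. Using (1), we obtain
$$\text{a tame chain shortens the path by at least }\lambda^{-20}Y,\qquad\int_{\rm tame}\lambda^{-20}Y\,d\mathsf m\ge cN\lambda^{-37}. \tag{3}$$

**Proof of (c).** We may assume $w\le r$. Suppose $T<\infty$ and $D\le w$. Cut $R=[r/4,3r/4]\times[-w,w]$ into vertical slabs of width $3\lambda^6$. In each slab, take the piece of the geodesic that starts at its first visit to the midline. This gives $N\ge cr\lambda^{-6}$ pieces.

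A tame chain meets at most $\sqrt r$ slabs, so $\lambda^{-20}Y\le\Delta$. Let $f$ be the indicator of the tame chains that meet $R$. Their seeds lie within $\lambda\sqrt r$ of $R$, so $\|f\|^2\le C\lambda w$. By (3), Lemma 2 applies to $F=T$ with $M=cr\lambda^{-43}$, which proves (c). ∎

**Proof of (a).** Suppose $T<\infty$. For each multiple of $3\lambda^6$ in $[r^{2/3},r/2]$, take the piece of the geodesic that starts where it first reaches that distance from the origin. This range contains at least $c\lambda$ intervals $[4^j,2\cdot4^j]$. Let $B_j$ be the union of the sets $B(\gamma_i)$ for the radii in the $j$th interval. Then $|B_j|\ge c\,4^j\lambda^{-23}$.

The pieces are spaced radially by at least $\lambda^6$. The Green function bound (A1) of Appendix A1 therefore gives
$$\mathbf E_bY_{B_j}\le C+C\lambda^{-17}\Big[\lambda+\sum_{i\ge1}\log\Big(1+\frac L{(i\lambda^6)^2}\Big)\Big]\le g:=C\sqrt r\,\lambda^{-23},$$
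where we may take $C\ge1$. Since $\min(y,g)\ge y-y^2/(4g)$, Lemma 1 and (1) give
$$\int_{\rm tame}\min(Y_{B_j},g)\,d\mathsf m\ge\rho|B_j|/3 .$$

Let $f=1/|x_0|$ on the tame chains with $r^{2/3}/2\le|x_0|\le r$, and $f=0$ otherwise. Then $\|f\|^2\le C\lambda/r$. A tame chain has bonds in at most one $B_j$, and in that case $f\ge4^{-j}/3$. Summing over $j$, we see that Lemma 2 applies with $\Delta=\lambda^{-20}g$ and $M=c\lambda^{-42}$. The resulting bound is $C\lambda^{-1/2}$. ∎

**Proof of (b).** Put $w=r^{2/3}\lambda^{-32}$, $J=\lceil\lambda^2\rceil$ and $H=100Jw$. Define the *crossing length* of a rectangle as the length of the shortest path inside it that joins its short sides and uses only tame Poisson chains. Rectangles at distance at least $w$ from each other have independent crossing lengths.

Let $\tau\in[H,\infty]$ be a median of the crossing length of an $H\times2w$ rectangle. For $0\le j\le J$, let $Z_j$ be the crossing length of
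$$R_j=[r/4,3r/4]\times[(4j-1)w,(4j+1)w].$$
The $Z_j$ are independent and identically distributed. If $T<\infty$ and $D\le w$, then $Z_0<\infty$ outside an event of negligible probability.

*Step 1: $Z_0$ is spread out.* The rectangle $R_0$ contains at least $r/(5H)$ rectangles of size $H\times2w$, separated by gaps of length $H$. W.o.p. at least a third of them have crossing length at least $\tau$. If $\tau=\infty$, then $Z_0=\infty$ w.o.p. and we are done.

Otherwise, in each of these slow rectangles take $\lfloor\tau\lambda^{-6}\rfloor$ pieces of the optimal crossing of $R_0$. Shortcuts of these pieces stay in $R_0$ by convexity. A tame chain meets at most one slow rectangle, so $\lambda^{-20}Y\le\tau$. Apply Lemma 2 to $F=Z_0$, with $f$ the indicator of the tame chains that meet $R_0$. Here $\|f\|^2\le Cw$, and (3) allows $M=c\tau(r/H)\lambda^{-43}$. Thus
$$\sup_tP(|Z_0-t|\le6\tau)\le C\lambda^{43}H\sqrt w/r\le C\lambda^{-3}. \tag{4}$$

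*Step 2: a confined geodesic makes $Z_0$ nearly minimal.* An $H\times(H/10)$ rectangle contains $J$ independent $H\times2w$ rectangles. By isotropy, in any orientation it has crossing length at most $\tau$ with probability at least $1-2^{-J}$.

Place three such rectangles at each end of $R_0$, all centred on the horizontal axis. Two are vertical, at distance $H/10$ outside and inside that end. The third is horizontal and crosses both. W.o.p. all six have crossings of length at most $\tau$.

If $D\le w$, the geodesic meets the two outer vertical crossings, and between them it crosses $R_0$. For any $j$, we can replace this part of the geodesic by a route through the six crossings and the optimal crossing of $R_j$. Hence
$$Z_0\le\min_{j\ge1}Z_j+6\tau .$$
So either $Z_0$ is the strict minimum of the $Z_j$, or it lies within $6\tau$ of the independent variable $\min_{j\ge1}Z_j$. The first case has probability at most $1/J$. The second has probability at most $C\lambda^{-3}$ by (4). ∎

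Parts (b) and (c) use only chains near the middle half of the segment between the endpoints. Their proofs are unchanged if chains are stopped at walls, provided that the walls are farther than $2w+r^{2/3}$ from that middle half.

### F. Stiff chains: proof of Theorem 2

We use three lemmas, proved in Appendices A4 and A5. The *excess* of a path is its length minus the distance between its ends.

**Lemma 5.** *W.o.p., any two network points $p,q$ within distance $2r$ of the origin are joined by a path of excess at most $\lambda^7(1+|p-q|/\ell)$.*

**Lemma 6.** *Let $\theta>0$ and $h\ge1$, and let $\psi$ be a $\frac1{10}$-Lipschitz function. Let $B$ be a set of states within vertical distance $h$ of the graph of $\psi$ and within angle $\frac1{10}$ of the horizontal. Then $\mathbf E_bY_B\le C_1(h/\theta)^{2/3}$, where $C_1$ is an absolute constant.*

**Lemma 7.** *Let $\theta r\ge1$. Put $s=\ell\lambda^{-8}$, $K=\lceil\lambda^2\rceil$ and $h=\epsilon_0\theta s^{3/2}$, where $\epsilon_0>0$ is a small constant. W.o.p., every piece of the geodesic of length $Ks$ contains a piece of length $2s$ that is a $(2s,h)$-kink.*

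**Proof of (a).** Lemma 5 gives the bound on $T$. The upper bound on $D$ follows from $4D^2\le T^2-r^2$.

For the lower bound, put $w=\lambda^{-5}\sqrt\ell$ and $\alpha=\lambda^4/\sqrt\ell$. Consider the bonds within angle $\alpha$ of the horizontal. The expected length of such Poisson bonds in $[0,r]\times[-w,w]$ is at most $Crw\alpha=Cr/\lambda$. With probability $1-O(1/\lambda)$, this length is below $r/4$ and the two added chains have no such bond. A path with $D\le w$ must then advance by $3r/4$ along steeper bonds. Its excess is at least $3r\alpha^2/8=3\lambda^8n/8$, which contradicts the bound on $T$. ∎

**Proof of (b).** Take $s,h,K$ from Lemma 7. Since $1/2\le\theta\ell\le1$,
$$h^2\asymp\ell\lambda^{-24},\qquad h^2/s\asymp\lambda^{-16}.$$
The geodesic contains at least $n$ non-overlapping kinks, each of excess at least $ch^2/s$. This gives the lower bound on $T-r$.

Inequality (2) is trivial unless $n\ge\lambda^{135}$. By (a), we may also assume $w\le\lambda^4\sqrt{nr}$. Put $m=w/\sqrt\ell$ and $\alpha=\lambda^9/\sqrt\ell$, so that $\sqrt n\le m\le\lambda^4n$. We work on the events of Lemmas 5 and 7, and suppose $D\le w$.

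*Step 1: nearly horizontal kinks.* For each integer $1\le i\le n-1$, choose a kink within length $Ks$ after the first visit of the geodesic to the abscissa $i\ell$. A kink whose chord makes an angle larger than $\alpha$ with the horizontal adds at least $cs\alpha^2=c\lambda^{10}$ to $T-r$. So by (a), at least $n/2$ of the chords are within angle $\alpha$ of the horizontal. We keep these kinks.

Each kink has excess at most $2\lambda^7<h$, so its vector $\nu$ is perpendicular to its chord. Its cutting lines are therefore within angle $2\alpha$ of the horizontal.

*Step 2: many chains shorten the geodesic.* Call bond $k\le L-7s$ of a tame chain *useful* if:

- it lies on a cutting line of a kept kink, and starts between $2s$ and $3s$ before the foot of the apex;
- the angles of the next $6s$ bonds differ from its own by at most $h/(64s)$.

By Lemma 3, a chain with a useful bond lowers $T$ by at least $c\lambda^{-16}$. For each kink, the first condition defines a set of states of measure at least $ch^2$. The second has probability at least $c$, because $h/s=\epsilon_0\theta\sqrt s$. By (1), the number $U$ of useful bonds of a chain satisfies $\int U\,d\mathsf m\ge cnh^2$.

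Consecutive apexes are at least $\ell/2$ apart horizontally, and $T-r=o(\ell)$. So the slopes between them are $o(1)$. There is thus a $\frac1{10}$-Lipschitz function $\psi$ whose graph passes through every apex and is flat within horizontal distance $4s$ of each. Useful bonds lie within vertical distance $h+6s\alpha\le C\lambda\sqrt\ell$ of this graph.

Lemma 6 allows $g=C\lambda\ell$ in Lemma 1, so $\mathsf m(U>\lambda^3\ell)\le Cre^{-c\lambda^2}$. Since $U\le L$, it follows that
$$\mathsf m(U\ge1)\ge\frac{cnh^2}{\lambda^3\ell}\ge cn\lambda^{-27}.$$

*Step 3: few chains are candidates.* Let $\mathcal A$ be the deterministic set of tame chains that have a bond in $[0,r]\times[-2w,2w]$ within angle $2\alpha$ of the horizontal. It contains every chain with a useful bond.

Put $s'=\ell m^{2/3}$, which is $o(L)$. A chain in $\mathcal A$ has $s'$ consecutive bonds on one side of the bond just described. By tameness, their angles to the horizontal are at most
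$$2\alpha+\lambda\theta\sqrt{s'}\le\alpha':=2\lambda m^{1/3}/\sqrt\ell .$$
Their heights are at most $2w+s'\alpha'\le4\lambda w$. Counting these bonds with (1) gives
$$\mathsf m(\mathcal A)\le Cr\lambda w\alpha'/s'\le C\lambda^2nm^{2/3}.$$

Apply Lemma 2 to $F=T$, with $f$ the indicator of $\mathcal A$ and $M=cn\lambda^{-43}$. The resulting bound is $C\lambda^{44}\Delta\,m^{1/3}n^{-1/2}$, which gives (2). The last claim follows by taking $w=\lambda^4\sqrt{nr}$. ∎

## IV. Conclusion

The exponents $\chi=0$ and $\xi=1/2$ describe chain networks at distances up to $1/\theta$. For stiff chains, travel-time fluctuations grow as a power beyond that distance. At any fixed torsion, the exponents lie outside the range allowed for Poisson points.

These results are asymptotic. The powers of $\log r$ are large, so the theorems give no numerical prediction at the sizes simulated in [1]. They show that the exponents measured there cannot persist in the bulk.

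We have not determined the exact exponents at fixed torsion, or the limit laws of the normalized fluctuations. We have not treated the range $r^{-1/2}\lesssim\theta\ll1$. For stiff chains with $r\gg1/\theta$, it remains open whether $\xi>1/2$.

## Appendix A1. Single chains at fixed torsion

With $q=e^{-\theta^2/2}$, the process $x_k+e(\phi_k)/(1-q)$ is a martingale with bounded increments. Hence $\mathbf E_b|x_k-x_0|^2\le Ck$. By Azuma's inequality, the diameter exceeds $\lambda\sqrt r$ with probability at most $e^{-c\lambda^2}$.

Modulo $2\pi$, each $\eta_j$ has a density bounded above and below. Its law is therefore a mixture with a uniform component of weight $c$. Label each increment by its component. Call bond $j$, for $1\le j\le k-2$, *free* if $\eta_{j-1}$ and $\eta_j$ are both labelled uniform. Given the labels, the free bonds are independent uniform unit vectors, independent of the other bonds. Outside an event of probability $Ce^{-ck}$, at least $2\max(5,ck)$ bonds are free.

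By Fourier inversion, a sum of $j\ge5$ independent uniform unit vectors has density at most $C\int_0^\infty|J_0(t)|^jt\,dt\le C/j$, where $J_0$ is the Bessel function. Write $x_k-x_0=S+S'$, where $S$ is the sum of half of the free bonds. Given the labels, $S$ and $S'$ are independent, $S$ is centred, and both have densities at most $C/k$. Also $E|S|^2+E|S'|^2\le Ck$.

If $S+S'=z$, one of the two has modulus at least $|z|/2$. By Chebyshev's inequality, the density of $x_k-x_0$ outside the exceptional event is therefore at most $C/(k+|z|^2)$. Given the earlier bonds, $\phi_k$ has a bounded density. Summing over $k$ gives
$$\mathbf E_bY_v\le C+C\int v(z,\phi)\log\Big(1+\frac L{1+|z-x_0|^2}\Big)\,dz\,d\phi. \tag{A1}$$

In particular, $\mathbf E_bY_v\le C+C\lambda|v|$. By Lemma 1, a given disc of radius $2$ meets more than $\lambda^3$ bonds of the chain with probability at most $e^{-c\lambda^2}$. A union bound over $O(L^2)$ discs completes the estimate for tameness.

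## Appendix A2. Proof of Lemma 4

By (A1) and Lemma 1, the following hold w.o.p. within distance $4r$ of the origin:

1. Every unit disc meets at most $\lambda^3$ bonds of the network. Here $g=C\lambda$.
2. Every $\lambda^2\times\lambda^{-3}$ rectangle contains a network length smaller than $\lambda^2$. Here $v$ is the length of the bond inside the rectangle, and $g=C$.

In both cases we use a union bound over polynomially many sets of twice the size.

Given the path, let $z_0$ be its start, and let $z_{i+1}$ be its first point after $z_i$ at distance $1/16$ from $z_i$. By property 1, each step has length at most $\lambda^3$. So there are more than $k=\lceil32\lambda^2\rceil$ steps.

The piece from $z_{i-1}$ to $z_{i+1}$ has diameter at most $1/4$. If it is not a kink, it lies within $\lambda^{-8}$ of its chord, and the broken line $(z_i)$ turns by at most $C\lambda^{-8}$ at $z_i$. If no piece is a kink, the first $k$ steps advance by at least $\lambda^2$ while staying within $Ck^2\lambda^{-8}<\lambda^{-3}/2$ of a line. This contradicts property 2. ∎

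## Appendix A3. The connected phase

Fix $\theta>0$. By the martingale invariance principle, a chain rescaled by $\sqrt L$ converges to a planar Brownian path. The percolation of such paths is studied in [14]; a simple block argument suffices here.

Tile the plane by squares of side $\sqrt L$. Call a chain *good* if it contains a circuit surrounding the centre of the square of its seed, at distances between $2\sqrt L$ and $2.1\sqrt L$ from that centre. A chain is good with probability at least $c(\theta)>0$. Good chains from the same square or from adjacent squares are connected: circuits of adjacent squares intersect, and two circuits of one square both meet any circuit of a neighbouring square.

Each square contains $\rho$ seeds on average. So the squares seed good chains independently, with probability at least $1-e^{-c\rho}$. For large $\rho$ this site percolation is supercritical. With probability bounded below, both endpoint squares lie in its infinite cluster and both added chains are good. Then $T<\infty$.

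## Appendix A4. Proof of Lemma 5

*Following a segment.* Let $S$ be a segment of length $s\in[\lambda^4,c\ell]$. Consider the tame chains with a bond $k\le L/2$ that crosses the perpendicular to $S$ at its first endpoint, within distance $\lambda\sqrt s$ of that endpoint and within angle $\lambda/\sqrt s$ of the direction of $S$. A tame chain has at most one such bond. By (1), these chains have measure at least $c\lambda^2$, so w.o.p. the network contains one.

Since $\theta s\le1$, this chain follows all of $S$ as a graph of slope $O(\lambda/\sqrt s)$ and height $O(\lambda\sqrt s)$. By a union bound over segments with endpoints in $\mathbb Z^2$, w.o.p. every such segment within distance $3r$ of the origin is followed in this way.

*Short distances.* Four chains that follow the extended sides of a square of side $10\lambda^5$ form a circuit. Any network point inside is joined to the circuit by its own nearly straight chain. So network points at distance at most $\lambda^5$ are joined by a path of length at most $\lambda^6$.

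*Long distances.* Take $p=(0,0)$ and $q=(d,0)$, with $d>\lambda^5$. Choose $0=u_0<\dots<u_N=d$ with gaps $s_j=u_{j+1}-u_j$ in $[\lambda^4,c\ell/10]$. We require consecutive gaps to be within a factor $4$, and the first and last to be of order $\lambda^4$. Letting the gaps grow geometrically from both ends gives $N\le C(\lambda+d/\ell)$.

Let $a_j$ be the point with abscissa $(u_j+u_{j+1})/2$ and height $(-1)^jA\lambda\sqrt{s_j}$, where $A$ is a large constant. Choose a chain $\sigma_j$ that follows the line through $a_j$ and $a_{j+1}$ over $[u_j,u_{j+2}]$.

The two lines through $a_j$ have slopes of opposite signs and of size at least $cA\lambda/\sqrt{s_j}$. For large $A$, the chains $\sigma_{j-1}$ and $\sigma_j$ therefore cross over $[u_j,u_{j+1}]$. Switching at these crossings gives a graph of slope $O(\lambda/\sqrt{s_j})$ on each interval, and hence of length at most $d+C\lambda^2N$. Its ends are within $\lambda^5$ of $p$ and $q$, so the short-distance bound completes the path. ∎

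## Appendix A5. Proofs of Lemmas 6 and 7

**Proof of Lemma 6.** By the Markov property at the first visit to $B$, and by symmetry, we may assume $|\phi_0|\le1/10$. Fix $k\ge2$. The increments $(\eta_0,\dots,\eta_{k-2})$ for which $|\phi_j|\le1/2$ for all $j<k$ form a convex set. Its complement has probability at most $2Le^{-cr^{2\epsilon}}$.

Let $\zeta\sim N(0,\theta^2)$ be the component of the increments along the unit vector $(1,\dots,1)/\sqrt{k-1}$. Condition on the orthogonal components. The convex set then corresponds to an interval of values of $\zeta$, and $\partial_\zeta\phi_j=j/\sqrt{k-1}$. On that interval, the height of $x_k$ above the graph of $\psi$ increases with $\zeta$ at a rate of at least
$$\sum_{j<k}\frac j{\sqrt{k-1}}\Big(\cos\tfrac12-\tfrac1{10}\Big)\ge ck^{3/2}.$$
Hence $\mathbf P_b(b_k\in B)\le\min\big(1,Ch/(\theta k^{3/2})\big)+2Le^{-cr^{2\epsilon}}$. Summing over $k$ proves the lemma. ∎

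**Proof of Lemma 7.** Mark points $z_0,\dots,z_K$ at arc-length spacing $s$ on the piece. By Lemma 5, each of its subpieces has excess at most $2\lambda^7$, which is much smaller than $h$.

Suppose that no subpiece from $z_{i-1}$ to $z_{i+1}$ is a $(2s,h)$-kink. Then the broken line $z_0\cdots z_K$ has sides of length $(1-o(1))s$ and turns by $O(h/s)$ at each vertex. The piece lies within $2h$ of it.

Take as horizontal axis the line through the points of $\mathbb Z^2$ nearest to $z_0$ and $z_K$, with the first as origin. There are polynomially many such frames. Sample the broken line at abscissas in $s\mathbb Z$, extending it linearly at its ends. Round the heights to $h\mathbb Z$ and interpolate linearly.

The resulting function $\psi$ has initial value $O(h)$, first differences $O(Kh)$ and second differences $O(h)$. So it belongs to a fixed family of at most $C_0^K$ functions, all $\frac1{10}$-Lipschitz. The piece lies within vertical distance $C_0h$ of its graph. Here $C_0$ is an absolute constant, independent of $\epsilon_0$.

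Fix a frame and a function $\psi$, and put $\alpha=\lambda^8/\sqrt\ell$. Let $B$ be the set of states over $[-2,Ks+2]$ that lie within $2C_0h$ of the graph and within angle $\alpha$ of the axis. Then $|B|\le CKsh\alpha=o(Ks)$. Lemma 6 allows $g=C_2\epsilon_0^{2/3}s$, with $C_2$ absolute. By Lemma 1,
$$P(N_B\ge Ks/4)\le4\exp\Big(-\frac K{10\,C_2\,\epsilon_0^{2/3}}\Big).$$
Choose $\epsilon_0$ so that the right side is at most $4(eC_0)^{-K}$. Then w.o.p. $N_B<Ks/4$ for every frame and every $\psi$.

The piece advances by at least $3Ks/4$ along the axis, so it advances by at least $Ks/2$ on bonds steeper than $\alpha$. Its excess is then at least $Ks\alpha^2/4-O(1)\ge\lambda^{10}/5$. This contradicts the bound $2\lambda^7$. ∎
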